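\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Exact and optimal probability of failure with resetting]
{The probability of failure in diffusive search with resetting for a random target: exact asymptotics and the optimal rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J60, 60K05, 93E20}
\keywords{random target, diffusive search, resetting, exact asymptotics, optimal resetting}

\begin{abstract}
A Brownian searcher in $\mathbb R^d$, reset to the origin at rate $r$, looks for a target with distribution $\mu$. For densities of the form $\exp(-(B+o(1))|a|^l)$, Pinsky showed that the probability $F_r(t)$ of failure up to time $t$ satisfies $\log F_r(t)\sim-B(\frac D{2r})^{l/2}(\log t)^l$. We determine $F_r(t)$ itself, for every $\mu$, with an error of at most $2e^{-rt}$, and give an asymptotic equivalent in closed form under a mild condition on the tail. We find necessary and sufficient conditions for the logarithmic law and extend it to rates depending on $t$. Finally, we minimize the probability of failure over all resetting rules. The minimum is $\exp(-(C+o(1))t^{l/(l+\max(d,2))})$, with $t/\log t$ in place of $t$ when $d=2$. The constant $C$ is explicit, and it is attained by a single rule which depends neither on $\mu$ nor on $t$.
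\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A diffusing searcher can waste a great deal of time far from its target, and returning it to its starting point from time to time prevents this. The resulting model was introduced by Evans and Majumdar \cite{EM1,EM3}; see \cite{EMS} for a survey. This paper concerns the probability that a randomly placed target is still undiscovered at a large time.

Let $X(t)$ be a Brownian motion in $\mathbb R^d$ with generator $\frac D2\Delta$, started at $0$ and sent back to $0$ at the points of an independent Poisson process of rate $r$. Write $P^r$ for its law. Fix $\epsilon>0$ if $d\ge2$, and put $\epsilon=0$ if $d=1$. A target at $a$ is located at the first time $\tau_a$ at which the searcher comes within distance $\epsilon$ of $a$. For a probability measure $\mu$ on $\mathbb R^d$, set
$$
F_r(t)=\int P^r(\tau_a>t)\,\mu(da),\qquad \bar\mu(x)=\mu(|a|>x),\qquad H=-\log\bar\mu,
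$$
and let $\kappa=\sqrt{2r/D}$. The main theorem of Pinsky \cite{P} states that if $\mu$ has a density of the form $\exp(-(B+o(1))|a|^l)$, with $B,l>0$, then
\begin{equation}\label{pinsky}
\lim_{t\to\infty}\frac{\log F_r(t)}{(\log t)^l}=-B\kappa^{-l}.
\end{equation}
This determines $F_r(t)$ only up to a factor $\exp(o(\log^lt))$, for one family of distributions and a fixed rate. Theorem \ref{exact} below gives $F_r(t)$ up to a factor $1+o(1)$ for every $\mu$. Theorem \ref{converse} says exactly when a law such as \eqref{pinsky} holds. Theorem \ref{rate} lets the rate depend on $t$, and Theorem \ref{optimal} gives the best decay that any form of resetting can achieve.

We know of no earlier refinement of \eqref{pinsky}. For a fixed target, the large time behavior of $P^r(\tau_a>t)$ is in \cite{EM1,EM3,P}. Approximations in distribution of restarted hitting times by exponential variables are given in \cite{LL,WL}, and a series for $P^r(\tau_a>t)$ when $d=1$ is given in \cite{DHM}. Mixtures of exponentials like those below also occur for jobs of random size that restart after failures. In that model, Asmussen et al.\ \cite{AFLRS} and Jelenkovi\'c and Tan \cite{JT} obtained logarithmic asymptotics, and exact asymptotics with a Gamma factor in the regularly varying case. The case $l=1$ of Corollary \ref{weibull} is the counterpart of the latter. Regarding optimization, \cite{P20} treats the expected search time under spatially dependent rates, \cite{DMS} optimizes a constant rate for a fixed target and deadline, and \cite{DM} formulates resetting as a control problem.

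To state the results, let $K_\nu$ be the modified Bessel function of the second kind, and put
$$
f(y)=y^{1-d/2}K_{d/2-1}(y),
$$
so that $f(y)=\sqrt{\pi/2}\,e^{-y}$, $y\ge0$, when $d=1$. Let $T$ be the time needed without resetting to locate a target at distance $x>\epsilon$, and let $S_x(t)=P(T>t)$. It is classical \cite{K} that
\begin{equation}\label{phi}
\phi_x(z):=Ee^{-zT}=\frac{f(qx)}{f(q\epsilon)},\qquad q=\sqrt{2z/D},\quad z>0.
\end{equation}
Thus $p(x):=\phi_x(r)$ is the probability of success before the first reset. Let $\lambda(x)$ be the unique root in $(0,r)$ of $\lambda=r\phi_x(r-\lambda)$. This is the principal eigenvalue in \cite{P}. Put
$$
c(x)=\frac{1-\lambda(x)/r}{1+r\phi_x'(r-\lambda(x))},\qquad
I(t)=\inf_{x>\epsilon}\big(t\lambda(x)+H(x)\big).
$$

\begin{theorem}\label{exact}
{\rm(i)} For every $\mu$ and all $r,t>0$,
\begin{equation}\label{all}
\Big|F_r(t)-\int_{|a|>\epsilon}c(|a|)e^{-t\lambda(|a|)}\mu(da)\Big|\le2e^{-rt}.
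\end{equation}
If $\bar\mu(\epsilon)>0$, the relative error decays exponentially in $t$. If $\mu$ has unbounded support, then $I(t)\to\infty$ and
\begin{equation}\label{var}
-\log F_r(t)=I(t)+O(\log I(t)).
\end{equation}

{\rm(ii)} Suppose that $\bar\mu(x)\sim e^{-h(x)}$ as $x\to\infty$, where $h$ is $C^2$ and nondecreasing for large $x$, and $h''=o(1+h')$. For large $t$, let $x_t$ be the largest solution of
\begin{equation}\label{saddle}
rt\,p(x)=1+\frac{h'(x)p(x)}{|p'(x)|},
\end{equation}
and let $n_t=rt\,p(x_t)$. Then
\begin{equation}\label{closed}
F_r(t)\sim\frac{\Gamma(n_t+1)}{n_t^{\,n_t}}\,\bar\mu(x_t),\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

Part (ii) covers power, lognormal and Weibull tails, and tails as light as $\exp(-e^{x^\theta})$ with $\theta<1$. For Weibull tails it becomes fully explicit. Let
$$
\alpha=\frac{d-1}2,\qquad \gamma=\frac{r\sqrt{\pi/2}}{f(\kappa\epsilon)},\qquad b=B\kappa^{-l}.
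$$

\begin{corollary}\label{weibull}
Suppose that $\bar\mu(x)\sim C_0(\kappa x)^\beta e^{-Bx^l}$, with $C_0,B,l>0$ and $\beta\in\mathbb R$.

{\rm(i)} If $l<1$, then $F_r(t)\sim C_0(\log t)^\beta e^{-b(\log t)^l}$.

{\rm(ii)} If $l=1$, then $F_r(t)\sim C_0\Gamma(1+b)(\log t)^{\beta+\alpha b}(\gamma t)^{-b}$.

{\rm(iii)} If $l>1$, put $M=\log\frac{\gamma t}{bl}$ and $\sigma=\alpha+l-1$. Then
$$
F_r(t)\sim C_0\sqrt{2\pi bl}\;M^{\beta+\frac{l-1}2}\exp\Big(-bM^l+blM^{l-1}(\sigma\log M-1)-\mathcal E\Big),
$$
where $\mathcal E=0$ if $l<2$,
$$
\mathcal E=b\big(\sigma^2\log^2M+2\alpha\sigma\log M+\alpha(\alpha-1)\big)\quad\text{if }l=2,
$$
and $\mathcal E=O(M^{l-2}\log^2M)$ if $l>2$.
\end{corollary}

\noindent{\bf Remark.} The limit \eqref{pinsky} does not involve $d$ or $\epsilon$. For a given law of $|a|$ in this family, the exact asymptotics share this property if and only if $l<1$. For $l>2$, the exact equivalent is \eqref{closed}.

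\medskip
\noindent{\bf Example 1.} For a centered Gaussian target with covariance $s^2\,\mathrm{Id}$, we have $b=\frac D{4rs^2}$, $\beta=d-2$ and $C_0=b^{d/2-1}/\Gamma(d/2)$. With $M=\log\frac{\gamma t}{2b}$,
$$
F_r(t)\sim\frac{2\sqrt\pi\,b^\alpha e^{-b\alpha(\alpha-1)}}{\Gamma(d/2)}\,M^{d-\frac32-\frac b2(d^2-1)}\exp\Big(-b\big(M-\tfrac{d+1}2\log M\big)^2-2bM\Big).
$$

The meaning of \eqref{pinsky} is that, on the logarithmic scale, the search fails when $|a|>\kappa^{-1}\log t$. The next theorem gives the exact scope of this principle.

\begin{theorem}\label{converse}
{\rm(i)} Let $\mu$ have unbounded support. Then
$\log F_r(t)\sim\log\bar\mu(\kappa^{-1}\log t)$ if and only if
\begin{equation}\label{iff}
H\big(x-\log(x^{d-1}H(x))\big)\sim H(x),\quad\text{as }x\to\infty.
\end{equation}

{\rm(ii)} For any $\mu$ and $B,l>0$, \eqref{pinsky} holds if and only if
\begin{equation}\label{tail}
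H(x)\sim Bx^l,\quad\text{as }x\to\infty.
\end{equation}
\end{theorem}

For instance, $H(x)\sim e^{x^\theta}$, $\theta>0$, satisfies \eqref{iff} exactly when $\theta<\frac12$.

We now assume \eqref{tail} and ask how much can be gained by resetting differently. Let
$$
m=\max(d,2),\qquad N(x)=x^d\int_\epsilon^x\xi^{1-d}d\xi.
$$
The function $N$ is regularly varying with index $m$. Define $R_t$ by $BR_t^lN(R_t)=Dt$. Explicitly,
$$
BR_t^l\sim B^{\frac m{l+m}}\times\begin{cases}(Dt)^{\frac l{l+2}},&d=1;\\ \big((l+2)Dt/\log t\big)^{\frac l{l+2}},&d=2;\\ \big((d-2)\epsilon^{d-2}Dt\big)^{\frac l{l+d}},&d\ge3.\end{cases}
$$
For $s\in(0,\infty)$ define
$$
\Omega_d(s)=\frac{s^df(s)}{2^{d/2}\Gamma(d/2)}\ \ (d\ge2),\qquad
\Omega_1(s)=\frac{y^2}{2(e^y-1)},
$$
where $y>0$ solves $s^2=y^2/(1-e^{-y})$. These functions extend continuously by $\Omega_d(0)=\Omega_d(\infty)=0$.

\begin{theorem}\label{rate}
Assume \eqref{tail}. For each $t$ choose a rate $r_t>0$, and put $\kappa_t=\sqrt{2r_t/D}$ and $\rho_t=\kappa_tR_t$.

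{\rm(i)} If $\rho_t\to\infty$ and $r_t=o(\log^2t)$, then
$$
\log F_{r_t}(t)\sim-B\Big(\frac{(l+m)\log\rho_t}{\kappa_t}\Big)^l.
$$

{\rm(ii)} If $\rho_t\to\rho\in[0,\infty]$, then
$$
\lim_{t\to\infty}\frac{-\log F_{r_t}(t)}{BR_t^l}=\mathcal K(\rho):=\inf_{\xi>0}\big(\xi^l+\xi^{-m}\Omega_d(\rho\xi)\big).
$$
The limit is positive exactly when $0<\rho<\infty$, and
$\log\inf_{r>0}F_r(t)\sim-BR_t^l\sup_\rho\mathcal K(\rho)$.
\end{theorem}

For constant $r_t$, part (i) is \eqref{pinsky}, since $(l+m)\log R_t\sim\log t$.

To allow arbitrary resetting, let $W$ be a Brownian motion with generator $\frac D2\Delta$ relative to some filtration. A \emph{resetting rule} $\mathcal S$ is a sequence of stopping times $0=\sigma_0\le\sigma_1\le\cdots\le\infty$ tending to infinity. The searcher is at $X(t)=W(t)-W(\sigma_n)$ for $\sigma_n\le t<\sigma_{n+1}$, and the point from which it is reset counts as visited. This includes rates depending on space and time, renewal resetting, and rules that use the whole past. Let $F_{\mathcal S}(t)=\int P^{\mathcal S}(\tau_a>t)\mu(da)$, and put
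$$
\omega_1=\frac{\pi^2}8,\qquad\omega_d=\frac d2\quad(d\ge2).
$$

\begin{theorem}\label{optimal}
Assume \eqref{tail}. Then
$$
\lim_{t\to\infty}\frac{-\log\inf_{\mathcal S}F_{\mathcal S}(t)}{BR_t^l}=\mathcal K^*:=\Big(1+\frac lm\Big)\Big(\frac{m\,\omega_d}l\Big)^{\frac l{l+m}}.
$$
There is one rule $\mathcal S^*$, depending only on $d$ and $\epsilon$, such that $\log F_{\mathcal S^*}(t)\sim-\mathcal K^*BR_t^l$ for all $B,l>0$ and all $\mu$ satisfying \eqref{tail}. Moreover, $\sup_\rho\mathcal K(\rho)<\mathcal K^*$.
\end{theorem}

\noindent{\bf Remark.} A well chosen constant rate therefore attains the optimal order in the exponent, but not the optimal constant. The proof also shows that $\mathcal K^*$ cannot be improved by a rule that is told where the target is.

\medskip
\noindent{\bf Example 2.} For a centered Gaussian target on the line with variance $s^2$, the least possible probability of failure is $\exp(-(\frac\pi{2s}+o(1))\sqrt{Dt})$.
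\medskip

The theorems rest on three results about a fixed target.

\begin{proposition}\label{fixed}
For all $r,t>0$ and $x=|a|>\epsilon$, we have $1-\lambda(x)/r\le c(x)\le2$,
\begin{equation}\label{one}
\big|P^r(\tau_a>t)-c(x)e^{-t\lambda(x)}\big|\le2e^{-rt},
\end{equation}
and
\begin{equation}\label{two}
\max\Big(1-\frac{\lambda(x)}r,\ \frac{S_x(t)}2\Big)\le e^{t\lambda(x)}P^r(\tau_a>t)\le4.
\end{equation}
\end{proposition}

\begin{proposition}\label{eigen}
Let $x\to\infty$.

{\rm(i)} For fixed $r$, we have $c(x)\to1$ and $rp(x)\sim\gamma(\kappa x)^{-\alpha}e^{-\kappa x}$, and eventually $rp(x)\le\lambda(x)\le rp(x)+(rp(x))^{3/2}$.

{\rm(ii)} If $r$ varies so that $\kappa x\to s\in[0,\infty]$, then $\lambda(x)N(x)/D\to\Omega_d(s)$. If $s=\infty$, then also $\log(\lambda(x)N(x))\sim-\kappa x$.
\end{proposition}

\begin{proposition}\label{rules}
Every resetting rule $\mathcal S$ satisfies
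\begin{equation}\label{anyrule}
\inf_{|a|\ge x}P^{\mathcal S}(\tau_a>t)\ge\exp\Big(-(\omega_d+o(1))\frac{Dt}{N(x)}\Big).
\end{equation}
There is a rule $\mathcal S^*$, depending only on $d$ and $\epsilon$, for which
\begin{equation}\label{bestrule}
\sup_{|a|\le x}P^{\mathcal S^*}(\tau_a>t)\le\exp\Big(-(\omega_d+o(1))\frac{Dt}{N(x)}+O(\log^{2d+4}x)\Big).
\end{equation}
The error terms refer to $x\to\infty$ and do not depend on $t$ or $\mathcal S$.
\end{proposition}

The propositions are proved in Sections 2--4 and the theorems in Sections 5--7. No result of \cite{P} is used. The letter $C$ denotes a positive constant that may change from line to line.

\section{Proof of Proposition \ref{fixed}}

We use the following standard facts \cite[\S\S9.6--9.7]{AS}. The function $f$ solves $f''+\frac{d-1}yf'=f$, and $f'(y)=-y^{1-d/2}K_{d/2}(y)$. For $d\ge2$ it is a constant multiple of $\int_1^\infty e^{-yv}(v^2-1)^{(d-3)/2}dv$. Hence $f$ is log-convex in every dimension, and $k:=-f'/f$ is positive and nonincreasing. As $y\to\infty$,
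\begin{equation}\label{bessel}
\begin{aligned}
f(y)&=\sqrt{\tfrac\pi2}\,y^{-\alpha}e^{-y}\Big(1+\frac{\alpha(\alpha-1)}{2y}+O(y^{-2})\Big),\\
k(y)&=1+\frac\alpha y+O(y^{-2}),\qquad k'(y)=k^2-1-\frac{d-1}yk\to0.
\end{aligned}
\end{equation}

Projecting the Brownian motion onto the direction of $a$ gives
\begin{equation}\label{S}
S_x(t)\ge P\big(\sqrt{Dt}\,|Z|<x-\epsilon\big),\qquad Z\text{ standard normal}.
\end{equation}
In particular $ET=\infty$. Denote Laplace transforms by hats. With $\Phi=r-\lambda$, the equation for $\lambda$ reads $r\hat S_x(\Phi)=1$, where $\hat S_x(z)=(1-\phi_x(z))/z$. The function $r\hat S_x$ is strictly decreasing, infinite at $0$ and less than $1$ at $r$, so there is exactly one root. By \eqref{phi}, $\phi_x(z)$ decreases continuously and strictly from $1$ to $0$ as $x$ runs over $(\epsilon,\infty)$. Therefore $\lambda(x)$ decreases continuously and strictly from $r$ to $0$.

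Now fix $x$ and drop it from the notation. As a function of $q=\sqrt{2z/D}$, write
\begin{equation}\label{L}
L(q)=-\log\phi(z)=q\int_\epsilon^xk(q\xi)\,d\xi.
\end{equation}
Then $L(q)/q$ is nonincreasing, so $-z\phi'(z)=\frac12qL'e^{-L}\le\frac12Le^{-L}$. At $z=\Phi$ we have $e^{-L}=\lambda/r$ and $\Phi=r(1-e^{-L})$. Hence
\begin{equation}\label{half}
0\le-r\phi'(\Phi)\le\frac{\log(r/\lambda)}{2(r/\lambda-1)}\le\frac12.
\end{equation}
Thus $\Theta:=(1+r\phi'(\Phi))^{-1}$ lies in $[1,2]$. Since $c=\Theta\Phi/r$, the bounds on $c$ follow.

Let $w(t)=e^{rt}P^r(\tau_a>t)$. Conditioning on the first reset gives $w=S+rS*w$. For $z>r$ it follows that
$$
1+r\hat w(z)=\frac z{\psi(z)},\qquad\psi(z)=z-r+r\phi(z).
$$
Here $\psi$ is the Laplace exponent of a unit drift minus a (possibly killed) compound Poisson process. We use its Wiener--Hopf factorization, familiar from risk theory \cite{Ky}, which can be checked directly. Put
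$$
g(t)=rE\big(e^{-\Phi(T-t)};\,t<T<\infty\big),\qquad t\ge0.
$$
Then $\int_0^\infty g\le r(1-\phi(\Phi))/\Phi=1$ and $\hat g(z)=r\frac{\phi(\Phi)-\phi(z)}{z-\Phi}$. Since $\psi(\Phi)=0$,
$$
\psi(z)=(z-\Phi)(1-\hat g(z)).
$$
Let $U=\sum_{n\ge0}g^{*n}$ be the renewal measure of the possibly terminating renewal process with step density $g$. Then $U(dt)=\delta_0(dt)+u(t)dt$ with $u=g*U$. Also $\hat U(\Phi)=\Theta$, because $\hat g(\Phi)=-r\phi'(\Phi)$. We obtain $1+r\hat w=(1+\frac\Phi{z-\Phi})\hat U$. Inverting, for almost every $t$,
\begin{equation}\label{identity}
\begin{aligned}
rw(t)&=u(t)+\Phi\int_{[0,t]}e^{\Phi(t-s)}U(ds)\\
&=\Theta\Phi e^{\Phi t}+u(t)-\Phi\int_0^\infty e^{-\Phi s}u(t+s)\,ds.
\end{aligned}
\end{equation}

For any real $y$, restarting the renewal process at its first point beyond $y$ shows that $\int_{s>y}e^{-\Phi(s-y)}U(ds)\le\Theta$. Taking $y=t-T$ gives
$$
0\le u(t)\le rE\Big(\int_{s>t-T}e^{-\Phi(s-t+T)}U(ds);\,T<\infty\Big)\le r\Theta\le2r.
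$$
The second line of \eqref{identity} now yields $|w(t)-ce^{\Phi t}|\le2$, and the first yields $rw(t)\ge\Phi e^{\Phi t}$. By right continuity these hold for all $t$. This proves \eqref{one}, the upper bound in \eqref{two}, and the lower bound $\Phi/r=1-\lambda/r$.

Finally, $\Phi/r=E(1-e^{-\Phi T})\ge(1-e^{-\Phi t})S(t)$, and $w\ge S$. Thus
$$
e^{-\Phi t}w(t)\ge\max(1-e^{-\Phi t},e^{-\Phi t})S(t)\ge\tfrac12S(t).
$$
This is the remaining bound in \eqref{two}. \hfill$\square$

\section{Proof of Proposition \ref{eigen}}

Let $q=\sqrt{2(r-\lambda(x))/D}<\kappa$.

(i) Since $\lambda(x)\to0$, \eqref{half} gives $c(x)\to1$. The asymptotics of $p$ come from \eqref{bessel}. The function $L$ in \eqref{L} is increasing and $L(q)/q$ is nonincreasing, so
$$
0\le\log\frac\lambda{rp}=L(\kappa)-L(q)\le\Big(\frac\kappa q-1\Big)L(q)=O\Big(\lambda\log\frac1\lambda\Big).
$$
This implies the bounds on $\lambda$.

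(ii) Put $y=qx$. The equation for $\lambda$ and the definition of $q$ give
\begin{equation}\label{y}
\frac{\lambda x^2}D=\frac{y^2}2\,\frac{f(y)}{f(y\epsilon/x)-f(y)},\qquad(\kappa x)^2=y^2+\frac{2\lambda x^2}D.
\end{equation}
For $d=1$ this says that $\lambda N/D=\Omega_1(\kappa x)$, and both claims follow.

Let $d\ge2$, and let $j(y)=-y^{d-1}f'(y)=y^{d/2}K_{d/2}(y)$. This function is decreasing, $j(0)=2^{d/2-1}\Gamma(d/2)$, and $j(y)\ge C^{-1}e^{-y}$. Let $\pi_x$ be the probability measure on $[\epsilon/x,1]$ with density proportional to $v^{1-d}$. Since $N(x)=x^2\int_{\epsilon/x}^1v^{1-d}dv$, \eqref{y} becomes
\begin{equation}\label{pi}
\frac{\lambda(x)N(x)}D=\frac{y^df(y)}{2\int j(yv)\,\pi_x(dv)}.
\end{equation}
As $x\to\infty$, $\pi_x$ converges weakly to $\delta_0$. So for each $\eta\in(0,1)$ and all large $x$, the integral in \eqref{pi} lies between $C^{-1}e^{-\eta y}$ and $j(0)$, whatever the value of $y$. Thus $\lambda N$ is bounded. Since $N(x)/x^2\to\infty$, \eqref{y} gives $(\kappa x)^2-y^2\to0$, and so $y\to s$. If $s<\infty$, the integral in \eqref{pi} tends to $j(0)$. If $s=\infty$, the right side of \eqref{pi} is $e^{-(1+o(1))y}$. \hfill$\square$

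\section{Proof of Proposition \ref{rules}}

Let $\delta<x$, with $\delta>0$ if $d\ge2$. Let $\Lambda(\delta,x)$ be the principal eigenvalue of the regular Sturm--Liouville problem
$$
\frac D2\xi^{1-d}(\xi^{d-1}v')'=-\Lambda v\ \text{ on }(\delta,x),\qquad v(\delta)=0,\quad v'(x)=0.
$$
Normalize the positive eigenfunction by $v(x)=1$. Since $\xi^{d-1}v'$ decreases to $0$, $v$ is increasing, and then the equation shows that $v$ is concave. We claim that
\begin{equation}\label{neumann}
\Lambda(\delta,x)\sim\frac{\omega_dD}{N(x)},\quad\text{as }x\to\infty\text{ and }\delta\to\epsilon.
\end{equation}
For $d=1$, $\Lambda=\frac{\pi^2D}{8(x-\delta)^2}$. For $d\ge2$, let $s(\xi)=\int_\delta^\xi y^{1-d}dy$. Recall that $2\Lambda/D$ is the infimum of $\int(u')^2\xi^{d-1}/\int u^2\xi^{d-1}$ over $u$ with $u(\delta)=0$. The Cauchy--Schwarz bound $u^2\le s(x)\int(u')^2\xi^{d-1}$ and the test function $u=s$ give
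$$
\frac d{x^ds(x)}\le\frac{2\Lambda}D\le\frac{s(x)}{\int_\delta^xs(\xi)^2\xi^{d-1}d\xi}.
$$
Since $s(\eta x)/s(x)\to1$ for each $\eta\in(0,1)$, and $x^ds(x)\sim N(x)$, \eqref{neumann} follows.

\medskip
\noindent\emph{Proof of \eqref{anyrule}.} Take $\delta=\epsilon$, and extend $v$ by $1$ on $[x,\infty)$. The extension is $C^1$ and piecewise $C^2$. The function $V(z)=v(|z-a|)$ satisfies $\frac D2\Delta V\ge-\Lambda V$ outside the target, except on one sphere. If $|a|\ge x$, then $V(0)=1=\max V$, so a reset cannot decrease $V$. By It\^o's formula, $e^{\Lambda t}V(X(t))1_{\{\tau_a>t\}}$ is therefore a submartingale under any rule. Hence $1\le e^{\Lambda t}P^{\mathcal S}(\tau_a>t)$, and \eqref{neumann} completes the proof.

\medskip
\noindent\emph{Construction of $\mathcal S^*$.} The rule splits a large ball into small regions and treats each in turn as if the target were known to be there. It proceeds in stages $n=n_0,n_0+1,\dots$. Here $A_n=e^{\sqrt n}$, and $n_0\ge3$ is such that $A_{n_0}>\epsilon$.

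If $d\ge2$, let $\mathcal N_n$ be an $\epsilon/n$-dense subset of $\{|y|\le A_n\}$ with at most $C(nA_n)^d$ points, and put $\epsilon_n=(1-\frac1n)\epsilon$ and $\delta_n=(1-\frac2n)\epsilon$. If $d=1$, let $\mathcal N_n=\{\pm A_n\}$, $\epsilon_n=0$ and $\delta_n=-\frac1n$. Say that $y\in\mathcal N_n$ is \emph{reached} when $|X-y|\le\epsilon_n$. Once all of $\mathcal N_n$ has been reached, every target with $|a|\le A_n$ has been located.

Partition $\mathcal N_n$ into at most $Cn^d$ groups, each lying within distance $A_n/n$ of a center $z$ with $|z|\le A_n$. Stage $n$ consists of one phase for each group. A phase begins with a reset. During the phase the searcher is reset whenever $|X-z|=(1+\frac2n)A_n$. The phase ends when every point of the group has been reached during it.

\medskip
\noindent\emph{Proof of \eqref{bestrule}.} Let $x_n=(1+\frac3n)A_n$ and $\Lambda_n=\Lambda(\delta_n,x_n)$, with eigenfunction $v$. Fix a phase of stage $n$ and measure time from its start. Let $y$ be a point of its group and $T_y$ the time at which $y$ is reached. We may assume $|y|>\epsilon_n$, since otherwise $T_y=0$.

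Throughout the phase $|X-y|\le x_n$. Just before each reset within the phase, $|X-y|\ge(1+\frac1n)A_n>|y|$, so these resets decrease $v(|X-y|)$. Hence $e^{\Lambda_ns}v(|X(s)-y|)1_{\{T_y>s\}}$ is a supermartingale. By concavity, $v\ge(\epsilon_n-\delta_n)/(x_n-\delta_n)\ge(CnA_n)^{-1}$ on $[\epsilon_n,x_n]$. Thus $P(T_y>s)\le CnA_ne^{-\Lambda_ns}$. Summing over $y$, the duration $\zeta$ of the phase satisfies
$$
P(\zeta>s)\le C(nA_n)^{d+1}e^{-\Lambda_ns}.
$$
Consequently,
\begin{equation}\label{mgf}
Ee^{\theta\zeta}\le1+Cn(nA_n)^{d+1}\le e^{C\sqrt n},\qquad0\le\theta\le(1-\tfrac1n)\Lambda_n.
\end{equation}

In particular each phase ends. It contains finitely many resets, because the gaps between them are independent copies of a positive exit time. Also, stage $n$ cannot end before $|W|$ has reached $(A_n-\epsilon)/2$. So the reset times tend to infinity, and $\mathcal S^*$ is a resetting rule.

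Let $\theta_n=\min_{n_0\le i\le n}(1-\frac1i)\Lambda_i$. By \eqref{neumann}, and because $N$ increases to infinity, $\theta_n\sim\omega_dD/N(A_n)$. The durations of the phases are independent by the strong Markov property, and there are at most $Cn^{d+1}$ phases up to the end of stage $n$. By \eqref{mgf} and Markov's inequality,
$$
\sup_{|a|\le A_n}P^{\mathcal S^*}(\tau_a>t)\le\exp(-\theta_nt+Cn^{d+2}).
$$
Take the least $n$ with $A_n\ge x$. Then $A_n\sim x$ and $n\sim\log^2x$, which gives \eqref{bestrule}. \hfill$\square$

\section{Proofs of Theorem \ref{exact} and Corollary \ref{weibull}}

\noindent\emph{Proof of Theorem \ref{exact}(i).} Integrating \eqref{one} gives \eqref{all}. If $\bar\mu(\epsilon)>0$, choose $x>\epsilon$ with $\bar\mu(x)>0$. The integral in \eqref{all} is at least $(1-\lambda(x)/r)\bar\mu(x)e^{-t\lambda(x)}$, and $\lambda(x)<r$. So the relative error is exponentially small.

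Let $\mu$ have unbounded support. Since $\lambda$ decreases and $H$ increases,
\begin{equation}\label{minsum}
\min\big(t\lambda(x),H(x)\big)\le I(t)\le t\lambda(x)+H(x),\qquad x>\epsilon.
\end{equation}
Thus $I(t)\to\infty$ and $I(t)=o(t)$. Let $Q(a)=e^{-t\lambda(|a|)}1_{\{|a|>\epsilon\}}$ and $J(t)=\int Q\,d\mu$. By the definition of $I$, we have $\sup_{0<z<1}z\,\mu(Q>z)=e^{-I(t)}$. Hence
$$
e^{-I(t)}\le J(t)\le\int_0^1\min(1,e^{-I(t)}/z)\,dz=(1+I(t))e^{-I(t)}.
$$
In particular $J(t)=e^{-o(t)}$, whereas a bounded set of $a$ contributes an exponentially small amount to $J(t)$. Since $c\le2$ and $c(x)\to1$, \eqref{all} gives
\begin{equation}\label{FJ}
F_r(t)\sim J(t),
\end{equation}
and \eqref{var} follows. (For the densities considered in \cite{P}, \eqref{FJ} appears there as a step in the proof of \eqref{pinsky}.)

\medskip
\noindent\emph{Proof of Theorem \ref{exact}(ii).} Put $Y(x)=-\log(rp(x))$ and $G=h\circ Y^{-1}$. By \eqref{bessel}, $Y'(x)=\kappa k(\kappa x)\to\kappa$ and $Y''(x)\to0$. So $G'\ge0$ eventually, and $G''=o(1+G')$. It follows that $G(y)\le e^{o(y)}$, and that $y+\log(1+G'(y))$ is eventually strictly increasing and tends to infinity. In the variable $y=Y(x)$, equation \eqref{saddle} reads $te^{-y}=1+G'(y)$. Thus $y_t=Y(x_t)$ is well defined for large $t$, and $y_t\to\infty$.

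We first replace $\lambda$ by $rp$. Let $J^*(t)=\int_{|a|>\epsilon}e^{-trp(|a|)}\mu(da)$. Then
$$
J^*(t)\ge e^{-1}\bar\mu\big(Y^{-1}(\log t)\big)\ge\exp(-t^{o(1)}).
$$
The set where $rp(|a|)>t^{-3/4}$ contributes at most $\exp(-t^{1/4})$ to each of $J$ and $J^*$. On its complement, $0\le t(\lambda-rp)\le t^{-1/8}$ for large $t$, by Proposition \ref{eigen}(i). Hence $F_r\sim J\sim J^*$.

Now write $\exp(-te^{-Y})=\int_{-\infty}^Yte^{-y}\exp(-te^{-y})dy$ and apply Fubini's theorem. Any fixed half-line $y\le y_0$ contributes an exponentially small amount, and $\bar\mu(Y^{-1}(y))\sim e^{-G(y)}$. So for every sufficiently large fixed $y_0$,
\begin{equation}\label{laplace}
F_r(t)\sim\int_{y_0}^\infty te^{-y}e^{-te^{-y}-G(y)}dy=ne^{-n-G(y_t)}\int_{y_0-y_t}^\infty e^{-\Psi(v)}dv,
\end{equation}
where $n=n_t=1+G'(y_t)\ge1$ and
$$
\Psi(0)=0,\qquad\Psi'(v)=1+G'(y_t+v)-ne^{-v}.
$$
We compare $\Psi$ with $n\chi$, where $\chi(v)=e^{-v}-1+v$. Note that
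$$
Z(n):=\int_{-\infty}^\infty e^{-n\chi(v)}dv=e^nn^{-n}\Gamma(n).
$$

Fix a small $\eta>0$ and put $V=\frac12\log\frac1\eta$. Choose $y_0$ so that $|G''|\le\eta(1+G')$ on $[y_0,\infty)$. On the range of integration,
\begin{equation}\label{slow}
ne^{-\eta|v|}\le1+G'(y_t+v)\le ne^{\eta|v|}.
\end{equation}
For $v\le V$ this gives $|\Psi'-n\chi'|\le\eta n(e^{|v|}-1)\le\sqrt\eta\,n|\chi'|$, and therefore
$$
|\Psi(v)-n\chi(v)|\le\sqrt\eta\,n\chi(v).
$$
For $v\ge V$, \eqref{slow} gives $\Psi'(v)\ge(1+G'(y_t+v))(1-e^{-(1-\eta)v})\ge\frac12$. Also $|\chi'(v)|\ge\frac12$ for $|v|\ge V$, and $\chi(-V)\ge\chi(V)$. So for large $t$,
$$
Z((1+\sqrt\eta)n)-4e^{-n\chi(V)}\le\int_{y_0-y_t}^\infty e^{-\Psi}dv\le Z((1-\sqrt\eta)n)+2e^{-n\chi(V)/2}.
$$
By Stirling's formula, the positive continuous function $\sqrt nZ(n)$ has a positive limit at infinity. Hence both bounds, divided by $Z(n)$, tend to $1$ as $\eta\to0$, uniformly in $n\ge1$. By \eqref{laplace}, $F_r(t)\sim ne^{-n-G(y_t)}Z(n)$, which is \eqref{closed}. \hfill$\square$

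\medskip
\noindent\emph{Proof of Corollary \ref{weibull}.} Apply Theorem \ref{exact}(ii) with $h(x)=Bx^l-\beta\log(\kappa x)-\log C_0$, and write $w=\kappa x_t$ and $n=n_t$. By \eqref{bessel},
\begin{equation}\label{wn}
\begin{gathered}
n=1+\Big(blw^{l-1}-\frac\beta w\Big)\Big(1-\frac\alpha w+O(w^{-2})\Big),\\
w+\alpha\log w+\log n=\log(\gamma t)+\frac{\alpha(\alpha-1)}{2w}+O(w^{-2}).
\end{gathered}
\end{equation}
In particular $w=\log t+O(\log\log t)$.

If $l<1$, then $n\to1$ and $w^l=(\log t)^l+o(1)$. If $l=1$, then $n\to1+b$ and $e^{-w}\sim(1+b)(\log t)^\alpha/(\gamma t)$. Substitution in \eqref{closed} gives (i) and (ii).

If $l>1$, then $n\sim blM^{l-1}$, and by Stirling's formula
$$
F_r(t)\sim C_0\sqrt{2\pi bl}\,M^{\beta+\frac{l-1}2}e^{-n-bw^l}.
$$
From \eqref{wn},
$$
w=M-\sigma\log M-\frac{1+o(1)}{blM^{l-1}}+O\Big(\frac{\log M}M\Big)
$$
and $n=blM^{l-1}+1+O(M^{l-2}\log M)$. Hence
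$$
n+bw^l=bM^l-blM^{l-1}(\sigma\log M-1)+o(1)+O(M^{l-2}\log^2M).
$$
This proves (iii) for $l\ne2$. For $l=2$, \eqref{wn} gives $n=2bw+1-2b\alpha+O(1/w)$ and
$$
w=M-\sigma\log M+\frac1M\Big(\sigma^2\log M+\frac{\alpha(\alpha-1)}2+\alpha-\frac1{2b}+o(1)\Big).
$$
Since $\sigma=\alpha+1$, we get $n+bw^2=bM^2-2bM(\sigma\log M-1)+\mathcal E+o(1)$. \hfill$\square$

\section{Proof of Theorem \ref{converse}}

Write $t=e^{\kappa s}$. By Proposition \ref{eigen}(i),
\begin{equation}\label{order}
C^{-1}\le\frac{t\lambda(x)}{x^{-\alpha}e^{\kappa(s-x)}}\le C,\qquad x\ge\epsilon+1.
\end{equation}
For $\mu$ with unbounded support, $-\log F_r(t)\sim I(t)$ by \eqref{var}, and \eqref{minsum} with $x=s$ gives
\begin{equation}\label{IH}
I(t)\le H(s)+O(1).
\end{equation}

(i) Let $\Delta(s)=\log(s^{d-1}H(s))$, which tends to infinity. We first show that if
\begin{equation}\label{theta}
H(s-\theta\Delta(s))\sim H(s)
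\end{equation}
holds for one $\theta>0$, then it holds for all. Put $s'=s-\theta\Delta(s)$. By \eqref{theta}, $s'\to\infty$ and $\Delta(s)-\Delta(s')=(d-1)\log(s/s')+o(1)$. This difference is bounded when $s'\ge s/2$. When $s'<s/2$ it is $O(\log s)$, while $\Delta(s)>s/(2\theta)$. So $\Delta(s')\sim\Delta(s)$. Applying \eqref{theta} at $s'$ now gives \eqref{theta} with $\frac32\theta$ in place of $\theta$. Iteration and the monotonicity of $H$ prove the claim.

Suppose that \eqref{iff} holds, and let $x=s-2\Delta(s)/\kappa$. Then $H(x)\sim H(s)$, so $x\to\infty$, and $t\lambda(x)\ge C^{-1}H(s)^2$ by \eqref{order}. By \eqref{minsum} and \eqref{IH}, $I(t)\sim H(s)$.

Conversely, suppose that $I(t)\sim H(s)$, and let $x=\max(\frac s2,s-\frac{\Delta(s)}{2\kappa})$. By \eqref{order}, $t\lambda(x)\le C\sqrt{H(s)}$, so \eqref{minsum} forces $H(x)\sim H(s)$. In particular $H(s-1)\sim H(s)$, whence $\log H(s)=o(s)$. Thus $x=s-\frac{\Delta(s)}{2\kappa}$ for large $s$. This is \eqref{theta} with $\theta=\frac1{2\kappa}$, and \eqref{iff} follows.

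(ii) Condition \eqref{tail} implies \eqref{iff}, and hence \eqref{pinsky}. Conversely, assume \eqref{pinsky}. The support is unbounded, since otherwise $F_r$ would decay exponentially by \eqref{two}. So $I(e^{\kappa s})\sim Bs^l$, and \eqref{IH} gives $H(s)\ge(B+o(1))s^l$. For $\eta>0$, \eqref{minsum} and \eqref{order} give
$$
\min\big(C^{-1}s^{-\alpha}e^{\kappa\eta s},H(s)\big)\le I(e^{\kappa(1+\eta)s})\sim B(1+\eta)^ls^l.
$$
Therefore $\limsup H(s)/s^l\le B(1+\eta)^l$, and $\eta$ is arbitrary. \hfill$\square$

\section{Proofs of Theorems \ref{rate} and \ref{optimal}}

\begin{lemma}\label{shells}
Assume \eqref{tail}. Let $Q_t:\mathbb R^d\to[0,1]$ be measurable, let $A:(0,\infty)\to[0,\infty)$, and put $\mathcal A=\inf_{\xi>0}(\xi^l+A(\xi))$. Suppose that for each $\xi>0$, as $t\to\infty$,
$$
\sup_{|a|\le\xi R_t}Q_t(a)\le e^{-(A(\xi)+o(1))BR_t^l}.
$$
Then $\int Q_td\mu\le e^{-(\mathcal A+o(1))BR_t^l}$. If instead
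$\inf_{|a|>\xi R_t}Q_t(a)\ge e^{-(A(\xi)+o(1))BR_t^l}$ for each $\xi>0$, then $\int Q_td\mu\ge e^{-(\mathcal A+o(1))BR_t^l}$.
\end{lemma}

\begin{proof}
We have $\bar\mu(\xi R_t)=e^{-(\xi^l+o(1))BR_t^l}$, which gives the second claim. For the first, fix $\eta>0$, put $\xi_i=(i\eta)^{1/l}$, and choose $n$ with $n\eta>\mathcal A$. The region $|a|>\xi_nR_t$ contributes at most $e^{-(n\eta+o(1))BR_t^l}$. For $1\le i\le n$, the shell $\xi_{i-1}R_t\le|a|\le\xi_iR_t$ contributes at most $e^{-(\xi_i^l-\eta+A(\xi_i)+o(1))BR_t^l}$. Sum these bounds and let $\eta\to0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{rate}.} Throughout, $\lambda$ is computed with the rate $r_t$.

(i) Fix $\theta>0$ and let $x=\theta\kappa_t^{-1}\log\rho_t$. If $\kappa_t\le1$, then $x\ge\theta\log\rho_t$. If $\kappa_t\ge1$, then $x\ge\theta\kappa_t^{-1}\log R_t$. Since $\kappa_t=o(\log t)$, we have $x\to\infty$ in either case. Also $R_t/x=\rho_t/(\theta\log\rho_t)\to\infty$. By Proposition \ref{eigen}(ii) and the regular variation of $N$,
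$$
\frac{t\lambda(x)}{Bx^l}=\frac{\lambda(x)N(x)}D\cdot\frac{R_t^lN(R_t)}{x^lN(x)}=\rho_t^{\,l+m-\theta+o(1)}.
$$
Moreover $\lambda(x)/r_t=2\lambda(x)x^2/(D\kappa_t^2x^2)\to0$, since $x^2=O(N(x))$. By \eqref{two},
$$
(1-o(1))e^{-t\lambda(x)}\bar\mu(x)\le F_{r_t}(t)\le4e^{-t\lambda(x)}+\bar\mu(x).
$$
For $\theta>l+m$, the left inequality gives $-\log F_{r_t}(t)\le(1+o(1))Bx^l$. For $\theta<l+m$, the right one gives $-\log F_{r_t}(t)\ge(1+o(1))Bx^l$. Let $\theta\to l+m$.

(ii) By Proposition \ref{eigen}(ii), for each $\xi>0$,
$$
\frac{t\lambda(\xi R_t)}{BR_t^l}=\frac{\lambda(\xi R_t)N(R_t)}D\to\xi^{-m}\Omega_d(\rho\xi).
$$
By \eqref{S}, $S_x(t)\ge C^{-1}t^{-1/2}$ for $x\ge\epsilon+1$ and $t\ge1$. Also $\log t=o(R_t^l)$. So \eqref{two} and the monotonicity of $\lambda$ give both hypotheses of Lemma \ref{shells} with $A(\xi)=\xi^{-m}\Omega_d(\rho\xi)$, and the limit follows.

Clearly $\mathcal K(0)=\mathcal K(\infty)=0$. For other $\rho$ we have $\mathcal K(\rho)>0$, because $\Omega_d$ is positive and continuous on $(0,\infty)$ and $\liminf_{s\to0}s^{-2}\Omega_d(s)>0$. The argument applies equally along any sequence of times, and $[0,\infty]$ is compact. Applying it to nearly minimizing rates gives the assertion about $\inf_rF_r(t)$. \hfill$\square$

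\medskip
\noindent\emph{Proof of Theorem \ref{optimal}.} For each $\xi>0$, we have $Dt/N(\xi R_t)\sim\xi^{-m}BR_t^l$ and $\log^{2d+4}(\xi R_t)=o(R_t^l)$. Let $A(\xi)=\omega_d\xi^{-m}$. By \eqref{bestrule}, the rule $\mathcal S^*$ satisfies the first hypothesis of Lemma \ref{shells}. By \eqref{anyrule}, every family of rules indexed by $t$ satisfies the second. Since
$$
\min_{\xi>0}\big(\xi^l+\omega_d\xi^{-m}\big)=\mathcal K^*,
$$
the first two assertions follow.

For the last assertion it suffices to show that $\max_s\Omega_d(s)<\omega_d$; the maximum is attained by continuity. For $d=1$, we have $\Omega_1<1<\pi^2/8$. For $d\ge2$, the function $j$ of Section 3 satisfies $j'(y)=-y^{d-1}f(y)$. As $f$ is decreasing,
$$
j(0)=\int_0^\infty y^{d-1}f(y)\,dy>\frac{s^df(s)}d.
$$
Hence $\Omega_d(s)=s^df(s)/(2j(0))<d/2$. \hfill$\square$

\end{document}
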